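\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ord}{\operatorname{ord}}

\title{A sharp bound for the number of special directions of a subset of a prime plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U\subseteq\F^2$ be a set of $np-r$ points, $0\le r<p$, that cannot be covered by $n$ lines. Ghidelli proved that $U$ has at least $(p+n+2-r)/(n+1)$ special directions, and asked whether it has at least $(p+3-r)/2$. Put $m=\min\{n,p-n\}$. We prove that for $p\ge 21m$ the number of special directions is at least $(p+3-\max\{m,r\})/2$, and that this bound is attained both with $r\le m$ and with $r\ge m$. Without any restriction on $n$ we obtain the bound $(p+5-r)/2-2m$. The proof completes $U$ to a multiset of size $np$ and then solves a differential equation on a curve of least degree through its support.
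\end{abstract}

\noindent\emph{Keywords:} affine Galois plane, special directions, polynomial method, algebraic curves.

\tableofcontents

\section{Introduction}

Throughout, $p$ is a prime. A theorem of R\'edei and Megyesi \cite{Redei}, extended by Sz\H{o}nyi \cite{Szonyi}, says that a non-collinear set $U\subseteq\F^2$ with $\#U\le p$ determines at least $(\#U+3)/2$ directions. Larger sets determine every direction, and for them Ghidelli \cite{Ghidelli} introduced a substitute. A direction is \emph{special} for $U$ if some line with that direction meets $U$ in a number of points different from both $\lfloor\#U/p\rfloor$ and $\lceil\#U/p\rceil$. We denote by $D$ the number of special directions, and we write
\[
 \#U=np-r,\qquad 1\le n\le p,\qquad 0\le r<p,\qquad m:=\min\{n,p-n\}.
\]

\begin{theorem}[Ghidelli {\cite[Theorem 1.3]{Ghidelli}}]\label{thm:old}
If $U$ is not contained in a union of $n$ lines, then $D\ge (p+n+2-r)/(n+1)$.
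\end{theorem}

Problem 1.4 of \cite{Ghidelli} asks whether the bound
\begin{equation}\label{eq:question}
 D\ge\frac{p+3-r}{2},
\end{equation}
which holds for $n=1$, remains true for every $n$.

Later work has concentrated on the case $r=0$. Kiss and Somlai \cite{KS} showed that the triangle $\{(x,y):0\le y<x<p\}$, for which $n=(p-1)/2$, has only three special directions. So \eqref{eq:question} fails in general. Ghidelli, Kiss and Somlai \cite{GKS} excluded the values $4\le D\le\sqrt p/(16+8\log p)$, and Wang \cite{Wang} classified the sets with $D=4$. Multisets and planes of other orders are treated in \cite{ASW,ACW}.

Our main result gives the correct form of \eqref{eq:question}, for every $r$, when $U$ or its complement has density at most about $1/21$.

\begin{theorem}\label{thm:main}
Suppose that $U$ is not contained in a union of $n$ lines, and that $p\ge21m$. Then
\[
 D\ \ge\ \frac{p+3-\max\{m,r\}}{2}.
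\]
\end{theorem}

Thus in this range \eqref{eq:question} is true whenever $r\ge m$. Both terms of the maximum are needed. In Proposition~\ref{prop:sharp} we show that equality occurs in the following two situations, with $p\ge21n$:
\begin{itemize}
\item $n$ is even, $(p-1)/n$ is an odd integer, and $0\le r\le n$;
\item $n\le r\le p-3$, and $(p-1-r)/2$ is an integer dividing $p-1$.
\end{itemize}
In particular \eqref{eq:question} already fails for $n=2$, for infinitely many $p$.

The first half of the argument also gives estimates that need no hypothesis on $n$.

\begin{theorem}\label{thm:all}
Suppose that $U$ is not contained in a union of $n$ lines. Then:
\begin{enumerate}
\item[(i)] $D\ge\frac{p+3-r}{2}-2(n-1)$ and $D\ge\frac{p+5-r}{2}-2m$;
\item[(ii)] $D\ge\frac{p+3-\max\{6n,r\}}{2}$, and $6n$ may be replaced by $3n$ if $p\ge9n$.
\end{enumerate}
\end{theorem}

For $n=1$, part (i) is the R\'edei--Sz\H{o}nyi theorem. Part (ii) shows that \eqref{eq:question} always holds when $r\ge6n$.

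The proof has three steps. First we add $r$ points to $U$, without creating new special directions, to get a multiset of size $np$. For $n=1$, completions of this kind go back to Sz\H{o}nyi \cite{Szonyi} and Sziklai \cite{Sziklai}. We use the generalized Sz\H{o}nyi complement of \cite{Ghidelli} and the argument of St\"ohr and Voloch \cite{SV}.

Next we study the projections of the multiset. We use the bound of Kiss and Somlai \cite{KS} for their degrees (see also \cite{ASW}), and their second moment, as in \cite{GKS}. We also show that the support lies on a curve of small degree. This is an argument of Cayley--Bacharach type; see \cite{EGH} for the general theory and \cite{DLZ} for a related recent application.

Finally, we attach to each component of the curve a rational function that interpolates the multiplicities. We show that it satisfies a first order differential equation, which can be solved explicitly. This step is modelled on R\'edei's treatment of lacunary polynomials, and it is responsible for the exact bound.

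The constant $21$ is not optimal, but the triangle shows that some restriction on $m$ is necessary. Theorems~\ref{thm:main} and~\ref{thm:all} give nothing when $m\ge(p+5)/4$, and we leave the following question open.

\begin{problem}
Does Theorem~\ref{thm:main} hold under the weaker hypothesis $p\ge3m$, for all large $p$?
\end{problem}

\section{Counting special directions in the main case}\label{sec:count}

In this section we deduce both theorems from Lemmas~\ref{lem:completion} and~\ref{lem:box}, which are proved in Sections~\ref{sec:poly} and~\ref{sec:ode}. One degenerate case is left for Section~\ref{sec:end}.

\subsection{Setup}

Let $U$ be a counterexample to one of the inequalities in Theorems~\ref{thm:main} and~\ref{thm:all}. Since $U$ is not covered by $n$ lines, we have $n\le p-1$ and $p$ is odd. Whichever inequality fails, we have
\begin{equation}\label{eq:hyp}
 2D\le p+2-r.
\end{equation}

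\begin{lemma}\label{lem:completion}
Assume \eqref{eq:hyp}. There is a set $R\subseteq\F^2$ of $r$ points such that, in all but at most $\max\{D,1\}$ directions, the function $\one_U+\one_R$ has sum $n$ on every line.
\end{lemma}

The set $R$ may meet $U$. We call the points of $U\cap R$ \emph{exceptional}; there are at most $r$ of them. Define $f\colon\F^2\to\Z$ by
\[
 f:=\one_U+\one_R\quad\text{if }n<p/2,\qquad\qquad f:=1-\one_U-\one_R\quad\text{if }n>p/2 .
\]
At the exceptional points $f$ takes a fixed value $\vartheta$, equal to $2$ in the first case and $-1$ in the second. Elsewhere it takes the values $0$ and $1$. Hence $\sum f=mp$ and $\sum f^2\le mp+2r$. The cardinality $\sigma$ of the support of $f$ satisfies
\begin{equation}\label{eq:sigma}
 \sigma\le mp\quad\text{if }n<p/2,\qquad\qquad \sigma\le mp+2r\quad\text{if }n>p/2.
\end{equation}

For each direction choose a linear form $L$ whose level sets are the lines with that direction. The corresponding \emph{projection} is
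\[
 P_L(t):=\sum_{L(u)=t}f(u)-m\qquad(t\in\F).
\]
It is an integer-valued function with sum zero. Since two distinct points lie on exactly one line,
\begin{equation}\label{eq:variance}
 \sum_L\sum_t P_L(t)^2=p\Big(\sum_u f(u)^2-m^2\Big)\le p\big(m(p-m)+2r\big).
\end{equation}

By the \emph{degree} of a function $\F\to\Z$ we mean the degree of the polynomial of degree less than $p$ that represents it modulo $p$. Constants, including zero, have degree $0$. Let $d$ be the largest degree of a projection. The case $d=0$ is excluded in Section~\ref{sec:constant}, and \emph{until then we assume $d\ge1$}. Put
\[
 h:=\frac{p-1}{2},\qquad \nu:=p-1-2d,\qquad N:=p+1-d=\frac{p+3+\nu}{2}.
\]

\subsection{Two facts about projections}

The first fact is essentially \cite[Proposition 3.1]{KS}.

\begin{lemma}\label{lem:moments}
In characteristic $p$, the sum $\sum_u f(u)\varphi(u)$ vanishes for every polynomial $\varphi(x,y)$ of degree at most $p-2-d$, but not for every polynomial of degree $p-1-d$. At least $d+2$ projections have degree $d$.
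\end{lemma}

\begin{proof}
In $\F$, the sum $\sum_t t^j$ is $0$ for $0\le j\le p-2$ and $-1$ for $j=p-1$. So for $j\le p-2$ we have
\[
 M_j(L):=\sum_u f(u)L(u)^j=\sum_t P_L(t)\,t^j .
\]
This is zero if $j\le p-2-d$. If $j=p-1-d$, it is minus the coefficient of $t^d$ in $P_L$.

Now $M_j$ is a binary form of degree $j$ in the coefficients of $L$. Its own coefficients are the sums $\sum_u f(u)u_1^iu_2^{j-i}$, multiplied by the nonzero numbers $\binom ji$. For $j\le p-2-d$ it has $p+1$ projective zeros, so it vanishes identically. For $j=p-1-d$ it is nonzero, so it has at most $p-1-d$ projective zeros.
\end{proof}

Together with Lemma~\ref{lem:completion}, this gives $d+2\le D$. By \eqref{eq:hyp},
\begin{equation}\label{eq:nu}
 \nu\ge p+3-2D\ge r+1 .
\end{equation}
In particular $d<h$. It remains to bound $\nu$ from above.

Let $\chi$ be the Legendre symbol and let $*$ denote additive convolution on $\F$. We recall that $\sum_t\chi(t-s)\chi(t-s')$ equals $p-1$ if $s=s'$ and $-1$ otherwise. Equivalently,
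\begin{equation}\label{eq:chichi}
 \chi*\chi=\chi(-1)\,(p\one_{\{0\}}-1).
\end{equation}

\begin{lemma}\label{lem:legendre}
Let $P$ be a projection of degree $d$. Then $P=\alpha*\chi$ for a function $\alpha\colon\F\to\Z$ with $\sum\alpha=0$ and $\sum|\alpha|\ge\nu$. Moreover $\sum P^2\ge p\nu$.
\end{lemma}

\begin{proof}
Since $d+h<p-1$, we have $(P*\chi)(t)\equiv\sum_sP(s)(t-s)^h\equiv0\pmod p$. So $\alpha:=\chi(-1)\,(P*\chi)/p$ is integer-valued, with sum zero. By \eqref{eq:chichi} we have $P=\alpha*\chi$ and $\sum P^2=p\sum\alpha^2\ge p\sum|\alpha|$.

The polynomial $\sum_s\alpha(s)(x-s)^h$ represents $P$ modulo $p$, so it has degree $d$. Therefore $\sum_s\alpha(s)s^i=0$ in $\F$ for $0\le i<h-d$. The positive and negative parts of $\alpha$ are disjoint multisets of the same size $q\ge1$. If $q<h-d$, their first $q$ power sums agree, and by Newton's identities the two multisets coincide. This is impossible, so $\sum|\alpha|=2q\ge2(h-d)=\nu$.
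\end{proof}

At least $d+2$ projections thus contribute at least $p\nu$ each to \eqref{eq:variance}. Since $r\le\nu-1$, we obtain
\begin{equation}\label{eq:dnu}
 d\nu\le m(p-m)-2 .
\end{equation}

\subsection{The main estimates}

Let $k$ be the algebraic closure of $\F$. Let $e$ be the least degree of a nonzero polynomial in $k[x,y]$ that vanishes on the support of $f$. The next lemma collects what we need from the polynomial method.

\begin{lemma}\label{lem:box}
The following hold.
\begin{enumerate}
\item[(a)] $\sigma\ge z(N-z)$ for every real number $z\le\min\{e,(N-1)/2\}$.
\item[(b)] $2e\ge p+2-2d-r$ and $3e\ge p+3-3d$.
\item[(c)] If $3e<N-2\nu$ and $\nu<p/8$, then $\nu\le m$.
\end{enumerate}
\end{lemma}

By (b) we may take $z=(p+3)/3-d$ in (a), which gives
\begin{equation}\label{eq:smalld}
 \sigma\ge\frac{2p}{9}\,(p+3-3d).
\end{equation}

\begin{proposition}\label{prop:three}
If $p\ge9m$ and $\sigma\le p^2/9+2p/3$, then $\nu\le3m$.
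\end{proposition}

\begin{proof}
By \eqref{eq:smalld} we have $d\ge p/6$. Suppose that $\nu\ge3m+1$, that is, $d\le(p-2-3m)/2$. The function $\phi(z)=z(p-1-2z)$ is concave, and
\begin{align*}
 \phi\Big(\frac p6\Big)&=\frac{p^2}{9}-\frac p6>\frac{8p^2}{81}-2\ge m(p-m)-2,\\
 \phi\Big(\frac{p-2-3m}{2}\Big)&=m(p-m)+\frac{(m+1)p-7m^2-9m-2}{2}\ge m(p-m).
\end{align*}
Hence $d\nu=\phi(d)>m(p-m)-2$, against \eqref{eq:dnu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $d\ge1$]
For a counterexample, \eqref{eq:nu} gives $\nu>m$. So it suffices to verify the hypotheses of Lemma~\ref{lem:box}(c).

Since $p\ge21m$, we have $\sigma<p^2/21+2p\le p^2/9+2p/3$. Proposition~\ref{prop:three} gives $\nu\le p/7$, and so $d\ge3p/7-1/2\ge2p/5$. Then \eqref{eq:dnu} gives $\nu<5m/2<p/8$.

If $3e\ge N-2\nu$, then Lemma~\ref{lem:box}(a) with $z=(N-2\nu)/3$ yields
\[
 18\sigma\ge(p+3)^2-9\nu^2>\frac{55}{64}p^2+6p .
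\]
On the other hand $r<\nu<p/8$, so \eqref{eq:sigma} gives $18\sigma<\frac67p^2+\frac92p$. These inequalities are incompatible, because $6/7<55/64$. Hence $3e<N-2\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all} when $d\ge1$]
(i) The first inequality implies the second if $n<p/2$, and the second implies the first if $n>p/2$. Put $z=2m$ in the former case and $z=2m+1$ in the latter. A counterexample has $2D\le p+6-r-2z$, and so
\[
 2d\le p+2-r-2z .
\]
If $r=0$ this inequality is strict, by parity. In all cases $2z\le p+1-2d\le N-1$. Also $e\ge z$ by Lemma~\ref{lem:box}(b). So Lemma~\ref{lem:box}(a) gives $\sigma\ge z(p+r)/2$, with strict inequality if $r=0$. For $z=2m$ we get $\sigma>mp$. For $z=2m+1$ we get $\sigma\ge mp+(p+3r)/2>mp+2r$. Both contradict \eqref{eq:sigma}.

(ii) A counterexample has $n<p/2$, so $m=n$ and $\sigma\le np$. If $p\ge9n$, then \eqref{eq:nu} gives $\nu>3n$, against Proposition~\ref{prop:three}. If $p<9n$, then \eqref{eq:nu} gives $\nu\ge6n+1$. Hence $p+3-3d\ge9n+6-p/2>9n/2$, and \eqref{eq:smalld} gives $\sigma>np$, a contradiction.
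\end{proof}

\section{The polynomial method}\label{sec:poly}

We use some standard facts about an irreducible plane curve $C$ over $k$, of degree $c$ and with function field $K$. A place of $K$ is \emph{finite} if $x$ and $y$ are regular there. By B\'ezout's theorem, a polynomial of degree $j$ that is nonzero in $K$ has at most $jc$ zeros at finite places, counted with multiplicity. The kernel of a nonzero $k$-derivation of $K$ is the field $K^p$ of $p$th powers. The following consequence is well known; compare \cite{SV}.

\begin{lemma}\label{lem:contact}
If the monomials of degree at most $j$ in $x,y$ are linearly dependent over $K^p$, and $jc<p$, then $c\le j$.
\end{lemma}

\begin{proof}
Let $\sum_i\lambda_i^p\varphi_i=0$ be a relation among the monomials $\varphi_i$, with some $\lambda_i=1$. Choose a finite place $Q$ at which all the $\lambda_i$ are regular. The nonzero polynomial $\sum_i\lambda_i(Q)^p\varphi_i$ equals $\sum_i(\lambda_i(Q)-\lambda_i)^p\varphi_i$ in $K$. It therefore has order at least $p>jc$ at $Q$, and so it vanishes on $C$.
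\end{proof}

From now on we write
\[
 X:=x^p-x,\qquad Y:=y^p-y .
\]

\subsection{Splitting the Sz\H{o}nyi complement}

\begin{proof}[Proof of Lemma~\ref{lem:completion}]
We may assume that $r\ge1$. If $D\ge1$, choose coordinates in which the vertical direction is special. Let $E\subseteq\F$ be the set of non-special finite slopes. By \eqref{eq:hyp},
\[
 \#E=p+1-\max\{D,1\}\ge(p+r)/2\ge2 .
\]

Let $\mathcal R(x,y)=\prod_{u\in U}(x-u_1y+u_2)$ be the R\'edei polynomial. As in \cite{Ghidelli}, let $S(x,y)$ be the quotient in the division of $X^n$ by $\mathcal R$ with respect to $x$. The division algorithm shows that $S$ is monic of degree $r$ in $x$ and has total degree $r$. For $\mu\in E$, every element of $\F$ is a root of $\mathcal R(x,\mu)$ of multiplicity $n$ or $n-1$. Hence
\begin{equation}\label{eq:RS}
 \mathcal R(x,\mu)\,S(x,\mu)=X^n\qquad(\mu\in E),
\end{equation}
and $S(x,\mu)$ has $r$ distinct roots in $\F$.

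Let $\Gamma\in k[x,y]$ be an irreducible factor of $S$, of degree $c\le r<p$. We may take it monic of degree $c$ in $x$. The curve $\Gamma=0$ has $c\cdot\#E$ points in $\F\times E$, and $\Gamma_x\ne0$ at each of them. In its function field $K$, let a dot denote $d/dy$ and put
\[
 \varphi:=X-\dot xY,\qquad\text{so that}\qquad\dot\varphi=-\ddot xY .
\]
Thus $\varphi$ has order at least $2$ at each of these points. But $\Gamma_x\varphi=X\Gamma_x+Y\Gamma_y$ is a polynomial of degree at most $p+c-1<2\,\#E$. By B\'ezout's theorem, $\varphi=0$.

It follows that $\ddot x=0$, so $\dot x$ and $x-y\dot x$ lie in $K^p$. Then $1,x,y$ are dependent over $K^p$, and Lemma~\ref{lem:contact} gives $c=1$. So $\Gamma=x-v_1y+v_2$, and $(v_1,v_2)\in\F^2$ because $\#E\ge2$.

We conclude that $S$ is the R\'edei polynomial of $r$ points of $\F^2$. They are distinct because $S(x,\mu)$ is squarefree. By \eqref{eq:RS} they form the required set $R$.
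\end{proof}

\subsection{A curve of least degree}\label{sec:curve}

The function $f$ is represented modulo $p$ by the polynomial
\[
 F(x,y):=\sum_u f(u)\big(1-(x-u_1)^{p-1}\big)\big(1-(y-u_2)^{p-1}\big).
\]
The coefficient of $x^iy^j$ in $F$ has the form $\sum_uf(u)\varphi(u)$ with $\deg\varphi\le2p-2-i-j$. So $\deg F\le p-1+d$ by Lemma~\ref{lem:moments}.

Let $I\subseteq k[x,y]$ be the ideal of the support of $f$, and let $A\in I$ have degree $e$. By minimality $A$ is squarefree. The product $AF$ vanishes on $\F^2$, so division by $X$ and $Y$ gives
\begin{equation}\label{eq:AF}
 AF=aX+bY,\qquad\deg a,\ \deg b\le e+d-1 .
\end{equation}
Differentiating this identity, we find that at every point $u\in\F^2$ with $A(u)=0$,
\begin{equation}\label{eq:ab}
 a(u)=-f(u)A_x(u),\qquad b(u)=-f(u)A_y(u).
\end{equation}

\begin{lemma}\label{lem:principal}
Every $B\in I$ of degree at most $p-d-e$ is divisible by $A$.
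\end{lemma}

\begin{proof}
Write $BF=\tilde aX+\tilde bY$ with $\deg\tilde a,\deg\tilde b\le\deg B+d-1$. Then
\[
 (aB-\tilde aA)X+(bB-\tilde bA)Y=0 .
\]
Both brackets have degree less than $p$, and $X,Y$ are coprime, so both brackets vanish. Let $A_0=\gcd(A,B)$. Then $A/A_0$ divides $a$ and $b$, so $A_0F$ vanishes on $\F^2$ by \eqref{eq:AF}. Hence $A_0\in I$, and $\deg A_0=e$ by minimality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}(a)]
Let $\mathcal H(i)$ be the dimension of the space of functions on the support of $f$ given by polynomials of degree at most $i$. The bilinear form $(\varphi,\psi)\mapsto\sum_uf(u)\varphi(u)\psi(u)$ is nondegenerate on the $k$-valued functions on the support. So Lemma~\ref{lem:moments} gives
\[
 \sigma\ge\mathcal H(i)+\mathcal H(j)\qquad\text{whenever }i+j=p-2-d=N-3 .
\]

If $2e\le N$, take $i=e-2$ and $j=p-d-e\ge e-1$. Then $\mathcal H(i)=\binom e2$, and Lemma~\ref{lem:principal} gives
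\[
 \mathcal H(j)=\binom{j+2}{2}-\binom{j-e+2}{2}=e(N-e)-\binom e2 .
\]
Hence $\sigma\ge e(N-e)$.

If $2e>N$, take $|i-j|\le1$. Then $i,j<e$, and so $\sigma\ge\binom{i+2}2+\binom{j+2}2\ge(N^2-1)/4$.

In both cases the claim follows, since $z(N-z)$ is increasing for $z\le N/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}(b)]
Suppose that one of the two inequalities fails. We claim that every irreducible factor $A_i$ of $A$ divides $a+g_iA_x$ for some constant $g_i$.

If $2e\le p+1-2d-r$, choose through each exceptional point a line over $k$ that is not a component of $A$. Let $T$ be the product of the equations of these lines. By \eqref{eq:ab} we have $T(a+A_x)\in I$, and this polynomial has degree at most $r+e+d-1\le p-d-e$. So $A$ divides $a+A_x$, by Lemma~\ref{lem:principal}.

If $3e\le p+2-3d$, we apply the same lemma to $(a+A_x)(a+\vartheta A_x)\in I$, which has degree at most $2(e+d-1)\le p-d-e$. This proves the claim.

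Since $A$ is squarefree, the claim shows that $a=a_0+Aa_1$ for a polynomial $a_1$, where
\[
 a_0:=-\sum_ig_i\,(A_i)_x\,\frac{A}{A_i}
\]
has degree at most $e-1$. In the same way $b=b_0+Ab_1$ with $\deg b_0\le e-1$. Now \eqref{eq:AF} reads
\[
 A\,(F-a_1X-b_1Y)=a_0X+b_0Y .
\]
So $f$ is represented by a polynomial of degree at most $p-1$. Every polynomial of degree less than $2p-2$ has sum zero on $\F^2$. Hence $\sum_uf(u)\varphi(u)=0$ whenever $\deg\varphi\le p-2$, which contradicts Lemma~\ref{lem:moments}.
\end{proof}

\section{A differential equation on the curve}\label{sec:ode}

In this section we prove Lemma~\ref{lem:box}(c). Its hypotheses and \eqref{eq:nu} give
\begin{equation}\label{eq:small}
 e<p/6,\qquad 4e+r<p,\qquad e<d+2,\qquad p+4-d-3e>2r .
\end{equation}
The top homogeneous part of $A$ vanishes in at most $e$ directions, while at least $d+2$ projections have degree $d$. So we can choose coordinates over $\F$ in which the projection $P_x$, attached to the form $L=x$, has degree $d$, and both $x^e$ and $y^e$ occur in $A$. We take $A$ monic in $y$, and define $F,a,b$ in these coordinates.

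Let $C$ be an irreducible component of $A=0$, with degree $c$ and function field $K$. Then $K$ has degree $c<p$ over both $k(x)$ and $k(y)$, and $A_x,A_y$ are nonzero in $K$. Let $\mathfrak h$ be the pole divisor of $x$, which has degree $c$. Since $y/x$ is integral over $k[1/x]$, the poles of a polynomial of degree $j$ are bounded by $j\mathfrak h$. The pole divisor of $X$ is $p\mathfrak h$.

In $K$ we write $'$ for $d/dx$, so that $X'=-1$, and we put
\[
 \Delta:=A_y,\qquad g:=\frac bX=-\frac aY,\qquad G:=-\frac{b}{A_y},\qquad\widetilde G:=-\frac{a}{A_x}.
\]
From $A_x\,dx+A_y\,dy=0$ we get
\begin{equation}\label{eq:form}
 G\,\frac{dx}{X}=\widetilde G\,\frac{dy}{Y}.
\end{equation}

\subsection{The equation}

\begin{proposition}\label{prop:ode}
In $K$ we have $XG'+G(G-1)(2G-1)=0$. The same holds with $x,X,G$ replaced by $y,Y,\widetilde G$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the first statement. Define
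\begin{equation}\label{eq:zeta1}
 \zeta:=\frac{\Delta^3}{X^2}\Big(XG'+G(G-1)(2G-1)\Big).
\end{equation}
Substituting first $G=-Xg/\Delta$ and then $g=b/X$, we obtain
\begin{align}
 \zeta&=g\cdot\Delta\Delta'-\Delta\cdot\Delta g'-3g^2\Delta-2Xg^3\label{eq:zeta2}\\
 &=\frac{b\cdot\Delta\Delta'-\Delta\cdot\Delta b'}{X}-\frac{b\Delta^2+3b^2\Delta+2b^3}{X^2}.\label{eq:zeta3}
\end{align}
We show that $\zeta$, if nonzero, would have more zeros than poles.

\emph{Infinite places.} For a polynomial $\varphi$, the function $\Delta\varphi'=A_y\varphi_x-A_x\varphi_y$ is a polynomial of degree at most $\deg\varphi+e-2$. So the two numerators in \eqref{eq:zeta3} have degrees at most $3e+d-4$ and $3e+3d-3$. Since $2d\le p-1$, both fractions vanish at least on the divisor $(p+4-d-3e)\mathfrak h$. By \eqref{eq:small}, this divisor has degree greater than $2r$.

\emph{Finite places where $g$ is regular.} Let $Q$ be a finite place with centre $u=(x_0,y_0)$, and let $\iota=\ord_Q(x-x_0)\le c<p$. Choose a formal uniformizer $\tau$ with $x-x_0=\tau^\iota$, and expand $y=y(\tau)$. Since $y$ generates $k((\tau))$ over $k((\tau^\iota))$, the series $y(\xi\tau)$ with $\xi^\iota=1$ are distinct roots of the monic polynomial $A(x,\cdot)$. Hence $\Delta$ is divisible in $k[[\tau]]$ by $\prod_{\xi\ne1}(y(\tau)-y(\xi\tau))$, and so
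\[
 \ord_Q\Delta\ge\iota-1=\ord_Q dx .
\]
Therefore $\Delta\varphi'$ is regular at $Q$ whenever $\varphi$ is. By \eqref{eq:zeta2}, if $g$ is regular at $Q$ then so is $\zeta$.

\emph{Finite places where $g$ has a pole.} Recall that $g=b/X=-a/Y$. At such a place $X$ and $Y$ both vanish, so $u\in\F^2$. If $a(u)=b(u)=0$, then $a$ and $b$ have order at least $\min\{\ord_QX,\ord_QY\}$, and $g$ would be regular. So by \eqref{eq:ab} we have $f(u)\ne0$, and the curve $A=0$ is smooth at $u$. In particular $Q$ is the only place with centre $u$.

We claim that $G$ is regular at $Q$ and that
\begin{equation}\label{eq:local}
 \ord_Q\Delta=\iota-1,\qquad G(Q)=f(u)/\iota .
\end{equation}
If $A_y(u)\ne0$, then $\iota=1$ and the claim follows from \eqref{eq:ab}. Otherwise $A_x(u)\ne0$, the function $y-y_0$ is a uniformizer, and $\widetilde G(Q)=f(u)$. The claim then follows from $\Delta=-A_x\,dx/dy$ and \eqref{eq:form}.

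Thus in \eqref{eq:zeta1} the factor $\Delta^3/X^2$ has order $\iota-3\ge-2$, the bracket is regular, and $XG'$ vanishes at $Q$. So $\zeta$ has at most a double pole at $Q$.

If $u$ is not exceptional, then $f(u)=1$, and we check that there is no pole. This is clear if $\iota\ge3$. If $\iota=2$, then $G(Q)=1/2$ and the bracket vanishes at $Q$. If $\iota=1$, write $G=1+\lambda\tau+O(\tau^2)$, and note that $X=-\tau+\tau^p$. Then
\[
 XG'=-\lambda\tau+O(\tau^2),\qquad G(G-1)(2G-1)=\lambda\tau+O(\tau^2),
\]
and the bracket has order at least $2$.

Altogether $\zeta$ has at most $2r$ poles, counted with multiplicity. Hence $\zeta=0$.
\end{proof}

\subsection{Its solutions}

\begin{proposition}\label{prop:solve}
The trace of $2G$ from $K$ to $k(x)$ is $0$, or $2c$, or $c+\varepsilon c\,(x-v)^h$ with $v\in\F$ and $\varepsilon\in\{0,1,-1\}$.
\end{proposition}

\begin{proof}
We may assume that $G\notin\{0,1\}$. We first show that $c\le2$. By \eqref{eq:form} we can define a derivation of $K$ by
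\[
 \partial:=-\frac XG\,\frac{d}{dx}=-\frac{Y}{\widetilde G}\,\frac d{dy}.
\]
We have $\partial x=-X/G$ and $\partial X=-\partial x$. Proposition~\ref{prop:ode} gives $\partial G=(G-1)(2G-1)$. Hence
\[
 \partial^2x=-\frac{X}{G^2}+\frac{X(G-1)(2G-1)}{G^2}=2X+3\,\partial x .
\]
Applying $\partial$ once more, we get $\partial(\partial-1)(\partial-2)x=0$. The same equation holds for $y$.

Let $V_i=\{\varphi\in K:\partial\varphi=i\varphi\}$. Each $V_i$ has dimension at most one over $K^p$, and $V_iV_j\subseteq V_{i+j}$. We have shown that $1,x,y\in V_0+V_1+V_2$. So the six monomials of degree at most two lie in $V_0+\dots+V_4$, and they are dependent over $K^p$. Since $2c<p$, Lemma~\ref{lem:contact} gives $c\le2$.

Now put $\gamma:=2G-1$ and $\Theta:=X/(\gamma^2-1)$. The differential equation becomes $2X\gamma'=\gamma(1-\gamma^2)$, which gives $\Theta'=1$. So $\Theta-x\in K^p$.

To bound the degree of $\Theta$, write $\Theta=\Delta^2/(4\psi)$, where
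\[
 \psi:=g(b+\Delta)=\frac{b(b+\Delta)}{X}=\frac{\Delta^2G(G-1)}{X}.
\]
At infinity, the poles of both $\Delta^2$ and $\psi$ are bounded by $(2e-2)\mathfrak h$. At a finite place, $\psi$ is regular if $g$ is. At the other finite places, \eqref{eq:local} shows that $\psi$ has at most a simple pole, and that this can happen only at an exceptional point. So the poles of $\Delta^2$ and $\psi$ are bounded by a common divisor of degree at most $(2e-2)c+r$, and this number bounds the degree of $\Theta$. Hence $\Theta-x$ has degree at most $4e-2+r<p$. Being a $p$th power, it is constant.

Thus $\Theta=x-v$ for some $v\in k$, and
\[
 \gamma^2=1+\frac{X}{x-v}=\frac{(x-v^{1/p})^p}{x-v}.
\]
If $\gamma\notin k(x)$, then $\gamma$ has trace zero, and $2G=1+\gamma$ has trace $c$. If $\gamma\in k(x)$, then the right-hand side is a square in $k(x)$. This forces $v^{1/p}=v$, so $v\in\F$ and $\gamma=\pm(x-v)^h$.
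\end{proof}

\subsection{Back to the projection}

\begin{proof}[Proof of Lemma~\ref{lem:box}(c)]
Let $T(x)$ be the sum, over all components $C$, of the traces of $G$. It is the sum of $-b/A_y$ over the roots of $A(x,\cdot)$. By partial fractions, $T$ is the coefficient of $y^{-1}$ in the expansion of $-b/A$ in $k[x]((y^{-1}))$. Since $A$ is monic in $y$, this expansion can be specialized at $x=t\in\F$. There \eqref{eq:AF} gives $b/A=F(t,y)/Y$, and therefore
\[
 T(t)\equiv w(t):=\sum_{s\in\F}f(t,s)=m+P_x(t)\pmod p .
\]

By Proposition~\ref{prop:solve}, $2w$ is congruent modulo $p$ to an integer-valued function $W$ that is a sum over the components of terms $0$, $2c$ or $c+\varepsilon c\,\chi(t-v)$. In particular $0\le W\le2e$. Moreover
\[
 W=W_0+\beta*\chi,\qquad\sum|\beta|\le\min\{W_0,e\},
\]
for an integer $W_0$ and a function $\beta\colon\F\to\Z$.

A vertical line contains at most $e$ zeros of $A$, so $-e\le w\le2e$. Thus $|2w-W|\le4e<p$, and the congruence is an equality $2w=W$. Summing over $t$ gives $W_0=2m$, and so $2P_x=\beta*\chi$.

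Write $P_x=\alpha*\chi$ as in Lemma~\ref{lem:legendre}. Then $(2\alpha-\beta)*\chi=0$, so $2\alpha-\beta$ is constant by \eqref{eq:chichi}. This integer constant equals $-\sum\beta/p$, and it is zero because $\sum|\beta|<p$. Finally,
\[
 \nu\le\sum|\alpha|=\frac12\sum|\beta|\le\frac{W_0}{2}=m .\qedhere
\]
\end{proof}

\section{Completing the proofs}\label{sec:end}

\subsection{Projections that are constant modulo $p$}\label{sec:constant}

It remains to treat the case $d=0$. We show that $U$ is then contained in $n$ lines, so that it is not a counterexample.

Let $M=\one_U+\one_R$, and let $w_L(t)$ be the sum of $M$ on the line $L=t$. Each $w_L$ is nonnegative and constant modulo $p$. So we can write $w_L=c_L+p\lambda_L$, with an integer $0\le c_L<p$ and a function $\lambda_L\colon\F\to\Z_{\ge0}$. Put $n_L:=\sum_t\lambda_L(t)=n-c_L$, so that $0\le n_L\le n$.

Summing $M$ over the lines through a point $u$ gives $\sum_Lw_L(L(u))=np+pM(u)$. Equivalently,
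\[
 M(u)=\sum_L\lambda_L(L(u))-j,\qquad\text{where}\quad\sum_Ln_L=n+jp .
\]
Here $j$ is an integer, and $j\ge0$ because $n<p$. If $j=0$, then $M$ is the sum of the indicator functions of $n$ lines, and these lines cover $U$.

Suppose that $j\ge1$. Since $w_L-n=p\lambda_L-n_L$, we have $\sum_t(w_L(t)-n)^2\ge p\,n_L(p-n_L)$. Also $w_L-n=\pm P_L$ and $m(p-m)=n(p-n)$. So \eqref{eq:variance} gives
\begin{equation}\label{eq:last}
 \sum_Ln_L(p-n_L)\le n(p-n)+2r .
\end{equation}
The left-hand side is at least $(n+p)(p-n)$. Hence $p(p-n)\le2r$, which forces $n=p-1$.

As $\sum_Ln_L>2n$, at least three of the $n_L$ are nonzero. Each of them contributes at least $p-1$ to \eqref{eq:last}, so $r=p-1$. Then $D\le1$ by \eqref{eq:hyp}. But in these three directions $w_L$ is not identically $n$, which contradicts Lemma~\ref{lem:completion}.

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:all}.\qed

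\subsection{Cases of equality}

Both constructions below start from Megyesi's example \cite{Redei}, which consists of multiplicative cosets on two lines.

\begin{proposition}\label{prop:sharp}
Let $p\ge21n$. In each of the following cases, equality holds in Theorem~\ref{thm:main} for some set $U$ of $np-r$ points that is not contained in $n$ lines:
\begin{enumerate}
\item[(i)] $n$ is even, $(p-1)/n$ is an odd integer, and $0\le r\le n$;
\item[(ii)] $r=p-1-2s\ge n$ for a positive divisor $s$ of $p-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, we only need to bound $D$ from above.

(i) Let $H\le\F^\times$ be the subgroup of order $n$. Its index is odd, so exactly half of its elements are squares. The function
\[
 \one_H(y)\,\frac{1+\chi(1-xy)}{2}+\one_H(x)\,\frac{1-\chi(1-xy)}{2}
\]
takes only the values $0$ and $1$, because $\one_H(x)=\one_H(y)$ when $xy=1$. It is the indicator function of a set $U_0$ of $np$ points.

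Let $\mu\ne0$. We sum this function over the line $y=\mu x+t$, writing $y=z$ in the first term and $x=1/z$ in the second. We find that the line meets $U_0$ in
\[
 n+\frac{\chi(\mu)-\chi(-1)}{2}\sum_{z\in H}\chi(z)\,\chi\Big(t-z+\frac{\mu}{z}\Big)
\]
points. This equals $n$ if $-\mu$ is a square. It also equals $n$ if $-\mu$ is a non-square in $H$, because then the substitution $z\mapsto-\mu/z$ changes the sign of the sum. Counting the directions of the two axes as well, $U_0$ has at most
\[
 2+\frac{p-1}{2}-\frac n2=\frac{p+3-n}{2}
\]
special directions.

Each of the $2n$ lines $x=z$ and $y=z$, with $z\in H$, contains at least $(p+1)/2$ points of $U_0$. Obtain $U$ by deleting $r$ points of $U_0$ on the line $y=1$. A non-horizontal line loses at most one point, so $D\le(p+3-n)/2$. Each of the $2n$ lines still contains more than $n$ points of $U$, so it would belong to any cover of $U$ by $n$ lines. Hence there is no such cover.

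(ii) Let $H\le\F^\times$ be the subgroup of order $s$. The non-collinear set
\[
 V=\{(0,0)\}\cup(H\times\{0\})\cup(\{0\}\times H)
\]
has $2s+1=p-r$ points and determines $s+2=(p+3-r)/2$ directions, including the horizontal one. Let $U$ be the union of $V$ and $n-1$ horizontal lines disjoint from $V$. A direction not determined by $V$ is not special for $U$, so $D\le(p+3-r)/2$. A cover of $U$ by $n$ lines would have to contain the $n-1$ full lines, and the remaining line cannot cover $V$.
\end{proof}

\end{document}
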